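\documentclass[preprint,fleqn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Amplitude and onset of future oscillations around the phantom divide in $f(R)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the amplitude of future oscillations around the phantom divide in a flat dust universe for the power-law, exponential, Hu--Sawicki and Starobinsky models of $f(R)$ gravity. Linear theory near de Sitter space leaves this amplitude as an integration constant, which might be zero. We prove that it is not zero for the unique solution that emerges from the matter era without scalaron oscillations, whenever the model is close enough to $\Lambda$CDM. The amplitude is exponentially small in the ratio $\omega$ of the final scalaron mass to the Hubble rate, and we find both its exponent and its prefactor. It is the same for the native and effective equations of state. The crossings start after a number of e-folds proportional to $\omega$ and never stop. They originate in a singularity of the evolution at complex time. For $f=R-cR^\alpha$, infinitely many crossings are proved for all $0<\alpha<1$ outside a discrete set.
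\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion discovered with type Ia supernovae~\cite{SN} is well described by the $\Lambda$CDM model. Among the alternatives to a cosmological constant, $f(R)$ gravity is one of the simplest~\cite{FT}. It adds one scalar, the scalaron, to general relativity. Local tests require the scalaron to be heavy, so that viable models~\cite{HS,Star,Exp} have a background evolution close to $\Lambda$CDM.

The remaining difference is measured by the equation of state of the $f(R)$-fluid, which can cross the phantom divide $w=-1$. Bamba, Geng and Lee~\cite{BGL} found future crossings numerically in four models. Lee, Kim and Myung~\cite{LKM} compared two native equations of state, $w_{\rm DE}$ and $\tilde w_{\rm DE}$, with an effective one, $w_{\rm eff}$. For selected parameters and present-day data, they saw future oscillations in all three for a power-law model and a rational model, but not in their example of exponential gravity. The future of more recent $f(R)$ models is discussed in~\cite{NOOT}.

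The closest analytical work is that of Motohashi, Starobinsky and Yokoyama~\cite{MSY}. They showed that a de Sitter point $R=R_1$ is a stable focus if $f'/f''>25R_1/16$. Linear perturbations then contain a mode $a^{-3/2}\sin(\omega_1\ln a+\phi)$ with a free amplitude. This does not decide whether the mode is excited. Scalaron oscillations grow toward the past~\cite{Star,AB}, so a standard matter era requires them to be absent initially, and no freedom is left. The numerical amplitude in~\cite{MSY} falls rapidly as $\Lambda$CDM is approached, until it is lost in numerical noise. Expansions about $\Lambda$CDM~\cite{BNP} do not contain the mode.

In this work, we prove that the mode is excited, and we obtain its amplitude and the time at which the crossings begin. The full nonlinear equations are used throughout. The strategy of matching at a complex singularity comes from asymptotics beyond all orders~\cite{KS}. It was made rigorous for a related heteroclinic problem in~\cite{BCS}, where the answer is proportional to a Stokes constant whose nonvanishing is a separate question~\cite{BCGS}. Extracting such constants from the late terms of a divergent series, and using the signs of those terms, are also known devices; see e.g.~\cite{PRG,GJ,Van}. The estimates needed for $f(R)$ cosmology are derived below.

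\section{$f(R)$-fluid and its equations of state}

Consider metric $f(R)$ gravity with dust in a flat Friedmann--Robertson--Walker universe. A prime denotes $d/dR$. We write $F=f'$, $S=12H^2$ and $m=\kappa^2\rho_{\rm m}=e^{-3x}$, where $x=\ln a+{\rm const}$. The relation $R=6(\dot H+2H^2)$ and the Friedmann equation become
\begin{equation}
\partial_xS=4(R-S),\qquad \partial_xF=-F+\frac{4m+2(RF-f)}{S}. \label{sys}
\end{equation}
The two energy densities of~\cite{LKM} are $\kappa^2\rho_{\rm DE}=S/4-m$ and $\kappa^2\tilde\rho_{\rm DE}=S/4-m/F$. Their equations of state are given by
\begin{align}
(1+w_{\rm DE})\kappa^2\rho_{\rm DE}&=Q_1\equiv(S-R)/3-m,\nonumber\\
(1+\tilde w_{\rm DE})\kappa^2\tilde\rho_{\rm DE}&=Q_2\equiv Q_1+m(1-1/F),\label{eos}\\
(1+w_{\rm eff})\kappa^2\tilde\rho_{\rm DE}&=Q_3\equiv Q_2-m\,\partial_xF/(3F^2).\nonumber
\end{align}

We study three families:
\begin{align*}
\text{power-law:}\quad&f=R-\tfrac12R^\alpha,&&0<\alpha<1,\\
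\text{exponential:}\quad&f=R-\beta R_s(1-e^{-R/R_s}),&&\beta R_s=\tfrac12,\\
\text{rational:}\quad&f=R-\mu R_c\big[1-(1+(R/R_c)^p)^{-n}\big],&&\mu R_c=\tfrac12 .
\end{align*}
All parameters are positive, and the constant $1/2$ only fixes the unit of curvature. The rational family contains the Hu--Sawicki model ($n=1$) and the Starobinsky model ($p=2$); the latter is the form used in~\cite{LKM}. The $\Lambda$CDM limit is $\alpha\to0$, $\beta\to\infty$, or $\mu\to\infty$ at fixed $n,p$. Its background is
\[
R_0=1+m,\qquad S_0=1+4m .
\]
In each family we write
\begin{equation}
F'(R)=\frac{4\,[1+\eta(R)]}{\omega^2M(R)^2},\qquad \ell(R)=\frac{M}{2M'},\qquad\lambda=\ell', \label{Fp}
\end{equation}
with the following data.
\begin{center}
\begin{tabular}{l|c|c|c|c}
 & $\omega^2$ & $M$ & $\ell$ & $\lambda$\\ \hline
power-law & $8/[\alpha(1-\alpha)]$ & $R^k,\ k=1-\alpha/2$ & $\lambda R$ & $1/(2k)$\\
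exponential & $2e^{2\beta}/\beta^2$ & $e^{\beta(R-1)}$ & $1/(2\beta)$ & $0$\\
rational & $8/[np(np+1)R_c^{np}]$ & $R^k,\ k=1+np/2$ & $\lambda R$ & $1/(2k)$
\end{tabular}
\end{center}
In the first two families $\eta=0$. In the third, $\eta$ is a convergent power series in $(R_c/R)^p$ without constant term. We call the cases with $M=R^k$ algebraic. The $\Lambda$CDM limit is $\omega\to\infty$, and $\omega$ is asymptotically the scalaron mass divided by $H$ in the final de Sitter state. From now on $\ell=\ell(R_0)$, $M=M(R_0)$ and $\ell_1=\ell(1)$.

A \emph{matter-era solution} is a solution of (\ref{sys}) for which
\begin{equation}
S/S_0\to1,\qquad (R-R_0)/\ell\to0\qquad(x\to-\infty). \label{past}
\end{equation}
In the algebraic cases this says that $3H^2$ and $R$ are both asymptotic to $\kappa^2\rho_{\rm m}$.

To state the result, we define
\begin{equation}
\nu=\frac{2}{1+2\lambda},\qquad\gamma=\frac{3-4\lambda}{2+4\lambda},\qquad
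\sigma=\frac\pi3-\frac23\int_0^{\theta_*}M\big(1-\tfrac14\sec^2\theta\big)\,d\theta, \label{sigma}
\end{equation}
where $\theta_*=\pi/3$ in the algebraic cases and $\theta_*=\pi/2$ in the exponential case. We also define numbers $c_j$, $W_j$ by the recursion
\begin{equation}
\sum_{j\ge0}W_jt^j=\Big(1-\lambda\sum_{j\ge1}c_jt^j\Big)^{1-1/\lambda},\qquad
c_{j+1}=\frac{(2j+\nu-\lambda\nu)(2j+\nu)}{1-\lambda}\,W_j. \label{rec}
\end{equation}
For $\lambda=0$ the power is read as $\exp\sum c_jt^j$. We shall prove that the following limit exists and obeys the stated bound:
\begin{equation}
\Theta\equiv\pi\lim_{j\to\infty}\frac{c_j}{\Gamma(2j+\gamma)}\ \ge\
\frac{2^{1-\gamma}\pi^{3/2}}{(1-\lambda)\,\Gamma(\frac\nu2)\,\Gamma(\frac{\nu-\lambda\nu}2)}>0. \label{Theta}
\end{equation}
For the power law, $\Theta$ is taken at the limiting value $\lambda=1/2$. Unless stated otherwise, $o(1)$ refers to $\omega\to\infty$, and $C,c>0$ are independent of $\omega$.

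\begin{theorem}
In each family, for all sufficiently large $\omega$, there is exactly one matter-era solution. It exists for all $x$, has $F>0$ and $F'>0$, and tends to de Sitter space. For $m\le c\ell_1$, each of the three equations of state satisfies
\begin{align}
1+w&=\frac{16B}{\omega^2}\,m\,(1+e_1)+\mathcal A\,m^{1/2}(\cos\vartheta+e_2),\qquad\partial_x\vartheta=\omega(1+e_3),\label{main}\\
\mathcal A&=\frac83\,\Theta\,\ell_1\Big(\frac{\nu\ell_1\omega}{3\sqrt3}\Big)^{\gamma}e^{-\Sigma},\label{amp}
\end{align}
with $|e_i|\le o(1)+Cm/\ell_1$ uniformly in $x$. Here $B=1/(1-\lambda)$ for $w_{\rm DE}$, and $B=1$ for $\tilde w_{\rm DE}$ and $w_{\rm eff}$. One may take $\Sigma=\sigma\omega$ in the power-law, exponential and Hu--Sawicki models. For the other rational models, $\Sigma=\sigma\omega(1+o(1))$ is the quadrature (\ref{Sigma}).

The first crossing of $w=-1$ in the range $m\le c\ell_1$ occurs at $x=x_*+o(1)$, where
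\begin{equation}
x_*=\frac23\ln\frac{16B}{\omega^2\mathcal A}=\frac23\,\sigma\omega\,(1+o(1)), \label{onset}
\end{equation}
and infinitely many crossings follow.
\end{theorem}

For the power law we can also go far from $\Lambda$CDM.

\begin{theorem}
For every $\alpha\in(0,1)$, all expanding dust solutions of the power-law model with $R>0$ tend to de Sitter space. For all but one of them, the three equations of state cross $-1$ infinitely often. There is exactly one matter-era solution. The values of $\alpha$ for which it is the exceptional solution have no accumulation point in $[0,1)$.
\end{theorem}

\section{Cosmological evolution in complex time}

We construct one solution that is free of oscillations in the past and another that is free of them in the future. Their difference is the oscillation in (\ref{main}).

\subsection{Scalaron phase}

Our time variable is the phase $z$ (not the redshift), defined for $\im m<0$ by
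\begin{equation}
z(m)=\frac{i\pi\omega}3-\frac\omega3\int_{-1/4}^m\frac{M(1+t)\,dt}{t\sqrt{1+4t}},\qquad
b\equiv\frac{dx}{dz}=\frac{\sqrt{S_0}}{\omega M}. \label{z}
\end{equation}
The physical half-line $m>0$ is mapped onto the real axis. The interval $(-1/4,0)$ is mapped onto $\mathcal L=i\pi\omega/3+(0,\infty)$. Put $m_*=-1$ in the algebraic cases and $m_*=-\infty$ in the exponential case. The substitution $4t=-\sec^2\theta$ shows that $(m_*,-1/4)$ is mapped onto the vertical segment between $i\pi\omega/3$ and
\[
z_*=z(m_*)=i\sigma\omega .
\]
In the algebraic cases, $(-\infty,-1)$ is mapped onto a ray from $z_*$. Near $m_*$ we have, in the two cases,
\begin{equation}
z-z_*=\frac{i\omega R_0^{k+1}[1+O(R_0)]}{3\sqrt3\,(k+1)},\qquad
z-z_*=\frac{i\omega e^{\beta m}[1+O(1/|\beta m|)]}{3\beta(-m)\sqrt{-1-4m}} . \label{local}
\end{equation}
The second formula follows by integration by parts. It is uniform in large $\beta$ for $\re m\le-1/2$. At fixed $\beta$ it also holds as $m\to\infty$ anywhere in the closed half-plane.

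Let $\mathcal G$ be the $z$-plane with the closed wedge $\pi/2\le\arg(z-z_*)\le3\pi/4$ and its complex conjugate removed. In the algebraic cases we may assume $k>3/4$.

\begin{lemma}
The inverse $m(z)$ extends holomorphically from the real axis to $\mathcal G$ and omits $(-\infty,-1/4]\cup\{0\}$. It has period $2\pi i\omega/3$ in $\re z>0$. It is injective in $\mathcal G\cap\{\re z<0\}$ and in every disc in $\mathcal G$ of radius less than $\pi\omega/3$.
\end{lemma}

\noindent\emph{Proof.} By (\ref{local}), each ray $z_*+re^{i\varphi}$ with $-5\pi/4<\varphi<\pi/2$ lifts, for small $r$, to a curve in $\im m<0$ starting at $m_*$. Since $dz/dm\ne0$, the lift continues until it reaches the boundary. It cannot tend to $0$ or $\infty$ at finite $r>0$, because $\log(z-z_*)$ is unbounded there. It cannot reach $[m_*,-1/4]$, whose image has direction $\pi/2$. In the algebraic cases it cannot reach $(-\infty,-1)$ either. That side is mapped to a ray from $z_*$, so the two rays would coincide and the lift would already have been real.

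Each lift therefore continues at least until its ray meets $\mathbb R$ or $\mathcal L$. This defines $m(z)$ in the upper half of $\mathcal G$ outside the quadrant above $\mathcal L$. It is analytic up to $\mathbb R$ and $\mathcal L$, and on each of these lines the set where $m$ is real is open and closed.

On $\mathcal L$ this set is nonempty. Indeed, rays with $\varphi$ near $\pi/2$ follow $(m_*,-1/4)$ to the point $-1/4$, where $z$ maps a half-disc onto a right-angled corner. Hence $m\in(-1/4,0)$ on all of $\mathcal L$. Near $m=0$ we have $z=\omega x+{\rm const}+O(m)$. By the identity theorem, $m(z)>0$ for large real $z$, and so for all real $z$.

Schwarz reflection in $\mathbb R$, in $\mathcal L$ and in their images gives the extension and the periodicity. Finally, $m$ determines $z$ up to a period, and determines it exactly when $\re z<0$. \hfill$\square$

\medskip
Let $\mathcal C=\{|\arg t|\le\pi/8\}\cup\{0\}$. For $1\le K\ll\omega$ put
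\begin{align*}
D^-&=\{|\im z|<\sigma\omega-K-\tan(\pi/8)\re z\},\\
D^+&=\{|\im z|<\sigma\omega-K+\tan(\pi/8)\re z\}\cup\{\re z>\omega\}.
\end{align*}
These domains satisfy $D^\pm\pm\mathcal C\subset D^\pm$. Our small parameter is
\[
\epsilon(z)=1/d(z)+1/\omega,\qquad d(z)=\min(|z-z_*|,|z-\bar z_*|).
\]
Each $z\in D^\pm$ is the center of a disc of radius $r\ge c/\epsilon$ on which $m$ is injective. The theorems of Koebe and Bieberbach~\cite{Duren} give $|\partial_zm|\le4|m-m_0|/r$ for any omitted value $m_0$, and $|\partial_z^2m/\partial_zm|\le4/r$. Take $m_0=0,-1/4$ and use $\partial_zm=-3m\sqrt{S_0}/(\omega M)$. With constants independent of $K$, we obtain
\begin{equation}
b,\qquad\partial_z\ln S_0,\qquad\frac{(1+|R_0|)\,b}{S_0},\qquad u\equiv\frac{\partial_zR_0}{\ell}=2\partial_z\ln M\qquad\text{are all }O(\epsilon). \label{koebe}
\end{equation}
The third bound follows from the first two, since $\partial_z\ln S_0=-12mb/S_0$ and $1=S_0-4m$.

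In the algebraic cases, the bound on $u$ implies
\begin{equation}
|R_0|^{k+1}\ge c/(\omega\epsilon). \label{R0}
\end{equation}
In the rational family $R_c\propto\omega^{-1/(k-1)}$, so $R_c/R_0\to0$ uniformly. Thus $\eta$ and $R\eta'$ are $o(1)$ at all curvatures used below.

\subsection{Past and future solutions}

Set $g=f-R+1/2$, $F_0'=F'(R_0)$, $\chi=[1+\eta(R_0)]^{-1/2}$ and $\Omega=\chi/b$, so that $\Omega^2=4/(S_0F_0')$. We introduce $X,V,Y$ by
\begin{equation}
R=R_0+\ell X,\qquad F=F(R_0)+\ell F_0'V,\qquad S=S_0+4\ell Y/\Omega. \label{var}
\end{equation}
Then $V=\int_0^XF'(R_0+\ell t)\,dt/F_0'$. On a fixed disc this has a holomorphic inverse $X(V,z)=V+O(V^2)$. Equations (\ref{sys}) become exactly
\begin{align}
\partial_zV&=-\chi\frac{S_0}SY-u-V\partial_z\ln(\ell F_0')+\frac b{\ell F_0'}\Big[\frac{2(Rg'-g)}S-g'\Big],\nonumber\\
\partial_zY&=\chi X+\big[\partial_z\ln(\Omega/\ell)-4b\big]Y. \label{VY}
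\end{align}

For $|X|\le1/2$, the explicit models give $g'=O(\ell F_0')$ and $g=O(\ell F_0'(1+|R_0|))$. For the power law the second bound has an extra factor $\ln(2+|R_0|)$. This is absorbed by $|b|\le C|R_0|^{1/2-k}/\omega$ for $|R_0|\ge2$. Using (\ref{koebe}) and $\ell F_0'/b=4\ell b/(\chi^2S_0)$, we find
\begin{equation}
\frac{b\,(Rg'-g)}{\ell F_0'S_0}=O(\epsilon),\qquad\frac{Rg'-g}{S_0}=O(\epsilon^2),\qquad\frac S{S_0}=1+O(\epsilon Y). \label{small}
\end{equation}
Hence, for $\bm v=(V,Y)$ in a fixed ball, $\partial_z\bm v=\chi\,(-Y,X)+O(\epsilon)$. We write $J(V,Y)=(-Y,V)$ and use the norm $|\bm v|=\max|V\pm iY|$.

\begin{lemma}
Let $D$ be open with $D\pm\mathcal C\subset D$ for one choice of sign. Let $h$ be holomorphic, with $|h(0,z)|\le r/6$ and $|\partial h/\partial\bm v|\le1/6$ for $|\bm v|\le r$ and $z\in D$. Then $\partial_z\bm v=J\bm v+h(\bm v,z)$ has exactly one holomorphic solution on $D$ with $|\bm v|\le r$. It satisfies $|\bm v(z)|\le6\sup_{z\pm\mathcal C}|h(0,\cdot)|$.
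\end{lemma}

\noindent\emph{Proof.} For $s=\pm1$, the component $v_s=V+isY$ obeys $\partial_zv_s=isv_s+h_s$. For bounded solutions this is equivalent to $v_s(z)=-\int_0^\infty e^{-ist}h_s(\bm v(z+t),z+t)\,dt$, taken along the edge of $\pm\mathcal C$ on which the exponential decays. The integral has norm at most $1/\sin(\pi/8)<3$, so the right side is a contraction of the ball. The bound follows by restricting to $z\pm\mathcal C$. \hfill$\square$

\medskip
Choose $r$ small, then $K$ large and fixed, and then $\omega$ large. Lemma 2 gives solutions $\bm v^\pm$ of (\ref{VY}) on $D^\pm$. By uniqueness, both are real on the real axis, and $\bm v^+$ is periodic in $\re z>\omega$.

Let $I$ be the segment from $0$ to $z_*-2iK$. The bound of Lemma 2 gives $\bm v^\pm=O(\epsilon)$ on discs of radius $c/\epsilon$ centered on $I$ or on the half-line $\pm z\ge0$. Cauchy's estimate for $\partial_zY$ and the second equation of (\ref{VY}) then give, on these lines,
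\begin{equation}
Y^\pm=O(\epsilon),\qquad X^\pm,\,V^\pm=O(\epsilon^2). \label{outer}
\end{equation}

We shall also need the Jacobian of (\ref{VY}). It follows from that of (\ref{sys}), because $(V,Y)$ is affine in $(F,S)$:
\begin{equation}
\begin{pmatrix}
b(2R/S-1)-\partial_z\ln(\ell F_0')&\ -\chi S_0(S_0+2Rg'-2g)/S^2\\
\chi F_0'/F'(R)&\partial_z\ln(\Omega/\ell)-4b
\end{pmatrix}. \label{jac}
\end{equation}
Its trace is
\begin{equation}
2\partial_z\ln N+2b\Big(\frac RS-\frac{R_0}{S_0}\Big),\qquad N\equiv m^{1/2}\ell^{-1}(F_0')^{-3/4}. \label{trace}
\end{equation}

\subsection{Uniqueness of the matter-era solution}\label{uniq}

In this subsection the model is fixed and limits refer to $z\to-\infty$. Since $m$ is injective in $\re z<0$, we may replace $\epsilon$ by $1/|z|$ in a sector about the negative axis. The logarithm for the power law is replaced by a constant depending on $\alpha$. Thus $\bm v^-=O(1/z)$ and $V^-=O(1/z^2)$, so $\bm v^-$ satisfies (\ref{past}).

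Let $\bm v$ be any real solution satisfying (\ref{past}). Then $V\to0$, and (\ref{VY}) reads $\partial_zY=o(1)(1+|Y|)$ and $\partial_zV=-Y+o(1)(1+|Y|)$. Integration over unit intervals gives $Y\to0$. Let $A_1,A_2=O(1/z)$ be the diagonal entries of (\ref{jac}) at $\bm v=0$. The difference $(\delta V,\delta Y)=\bm v-\bm v^-$ obeys
\[
\partial_z\delta V=-\chi\,\delta Y+A_1\delta V,\qquad\partial_z\delta Y=\chi X(\delta V,z)+A_2\delta Y,
\]
up to errors $o(1/|z|)\,|\bm v-\bm v^-|$. Consider
\[
E=\frac12\delta Y^2+\int_0^{\delta V}X(V,z)\,dV+\frac{A_2-A_1}{2\chi}\,\delta V\delta Y=\frac{1+o(1)}2(\delta V^2+\delta Y^2).
\]
Cauchy's estimate gives $\partial_zA_i=O(z^{-2})$ and $\partial_zX(V,z)=O(V^2/z)$. Therefore
\[
\partial_zE=[A_1+A_2+o(1/|z|)]\,E .
\]
By (\ref{trace}), $A_1+A_2=(3/2-\lambda+o(1))u$. By (\ref{z}), $zu$ tends to a positive constant. So $E\ge0$ is nonincreasing for large negative $z$. Since $E\to0$ as $z\to-\infty$, it vanishes, and $\bm v=\bm v^-$.

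\section{Singularity in the complex evolution}

\subsection{Difference of the two solutions}

The difference $\Delta=(\delta V,\delta Y)=\bm v^--\bm v^+$ solves $\partial_z\Delta=A\Delta$. Here $A$ is the average of (\ref{jac}) over the segment from $\bm v^+$ to $\bm v^-$. Let $\hat A$ be the traceless part of $A/\chi$. On $I$, Eqs.~(\ref{small}) and (\ref{outer}) show that the off-diagonal entries of $\hat A$ are $\mp1+O(\epsilon^2)$, while its diagonal entries are $O(\epsilon)$. Hence
\[
\varpi\equiv\sqrt{\det\hat A}=1+O(\epsilon^2),\qquad{\rm tr}\,A=2\partial_z\ln N+O(\epsilon^2),\qquad\partial_z\hat A=O(\epsilon^2).
\]
The last bound is Cauchy's estimate for $\hat A-J=O(\epsilon)$.

Expand $\Delta$ in the eigenvectors of $\hat A$, normalized to have first component one. The coefficients satisfy $\delta V=\xi+\tilde\xi$ and
\begin{equation}
\partial_z\xi=\big(\tfrac12{\rm tr}\,A-i\chi\varpi\big)\xi+O(|\partial_z\hat A||\Delta|),\qquad
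\partial_z\tilde\xi=\big(\tfrac12{\rm tr}\,A+i\chi\varpi\big)\tilde\xi+O(|\partial_z\hat A||\Delta|). \label{diag}
\end{equation}
On the real axis $\tilde\xi=\bar\xi$.

Suppose that $\Delta\not\equiv0$, and let $q(s)=|\tilde\xi/\xi|$ at $z=is\in I$. Then $q(0)=1$, and $dq/ds\le-q+C\epsilon^2$ as long as $q\le1$. As $\epsilon$ is small and increases along $I$, we get $q\le\min(1,e^{-s}+C\epsilon^2)$. The first equation of (\ref{diag}) now integrates to
\begin{equation}
|\xi(is)|=|\xi(0)|\,\frac{|N(is)|}{N(0)}\exp\int_0^s\big[\re\chi+O(\epsilon^2)\big]ds . \label{grow}
\end{equation}
This is trivially true also if $\Delta\equiv0$. We define
\begin{equation}
\Sigma=1+\int_0^{\sigma\omega-1}\re\chi(is)\,ds. \label{Sigma}
\end{equation}
It equals $\sigma\omega$ if $\eta=0$, and $\sigma\omega(1+o(1))$ in general.

Now keep $Z=z-z_*$ in a compact subset of $-5\pi/4<\arg Z<\pi/2$, and let $\omega\to\infty$. By (\ref{local}), $m\to-1$ in all families. In the exponential case this follows from $\omega=\sqrt2\,e^\beta/\beta$, which gives $m=-1+O(\ln\beta/\beta)$. The same formulas give
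\begin{equation}
u\to\nu/Z,\qquad b\to0,\qquad|Z|=\frac{\nu\omega|\ell M|}{3\sqrt3}(1+o(1)). \label{lim}
\end{equation}
Since $|M|^{3/2}\ell_1/|\ell|=|M\ell/\ell_1|^\gamma$, it follows that $|N|=N_*|Z|^\gamma(1+o(1))$, with
\[
N_*=\frac{(\omega/2)^{3/2}}{\ell_1}\Big(\frac{\nu\ell_1\omega}{3\sqrt3}\Big)^{-\gamma}.
\]
Put $\Theta_\omega=|\xi(0)|e^\Sigma N_*/N(0)$. For each fixed $y\ge2K$, Eq.~(\ref{grow}) becomes
\begin{equation}
|\delta V(z_*-iy)|=\Theta_\omega\,y^\gamma e^{-y}\exp[O(1/y)+o(1)]. \label{match}
\end{equation}

\subsection{Evolution near the singularity}

By (\ref{lim}), the system (\ref{VY}) converges to
\begin{equation}
\partial_ZV=-Y-\frac\nu ZW,\qquad\partial_ZY=X+\frac{\nu-1}ZY, \label{inner}
\end{equation}
where $W\equiv1-(1-\lambda)V=(1+\lambda X)^{1-1/\lambda}$, or $e^{-X}$ if $\lambda=0$. Here and in the next subsection, $\lambda$ has its limiting value.

Lemma 2 gives solutions $\bm v_{\rm in}^\pm$ of (\ref{inner}) on the sets $\{Z:{\rm dist}(Z\pm\mathcal C,0)>K/2\}$. These contain the regions $\pm\re Z\ge0$, $|Z|\ge K$, where $\bm v^\pm_{\rm in}=O(1/Z)$. By uniqueness,
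\[
X^-_{\rm in}(Z)=X^+_{\rm in}(-Z),\qquad X^\pm_{\rm in}(\bar Z)=\overline{X^\pm_{\rm in}(Z)} .
\]
Thus $\delta X_{\rm in}=X^-_{\rm in}-X^+_{\rm in}$ is odd and purely imaginary on the imaginary axis.

The functions $\bm v^\pm(z_*+Z)$ are bounded by $r$ on domains that exhaust the half-planes $\im Z<-K\pm\tan(\pi/8)\re Z$. By Montel's theorem they have convergent subsequences. Each limit solves (\ref{inner}), so it equals $\bm v^\pm_{\rm in}$ by Lemma 2. The left side of (\ref{match}) therefore tends to $|\delta V_{\rm in}(-iy)|=|\delta X_{\rm in}(-iy)|(1+O(1/y))$.

It follows that $\limsup\Theta_\omega$ and $\liminf\Theta_\omega$ both lie within a factor $e^{O(1/y)}$ of the finite number $y^{-\gamma}e^y|\delta X_{\rm in}(-iy)|$. Letting $y\to\infty$, we conclude that the following limits exist and agree:
\begin{equation}
\Theta_\infty\equiv\lim_{\omega\to\infty}\Theta_\omega=\lim_{y\to\infty}y^{-\gamma}e^y|\delta X_{\rm in}(-iy)|<\infty. \label{stokes}
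\end{equation}

\subsection{Stokes constant}

It remains to show that $\Theta_\infty$ is the positive number (\ref{Theta}). Apply Cauchy's formula to $X^\pm_{\rm in}$ on the regions $\pm\re t>0$, $|t|>K$, and add the results. The arcs at infinity do not contribute. For $\re Z>0$ and $|Z|>K$ we get
\[
X^+_{\rm in}(Z)=h_0(Z)+\frac1{2\pi i}\Big(\int_{-i\infty}^{-iK}+\int_{iK}^{i\infty}\Big)\frac{\delta X_{\rm in}(t)}{t-Z}\,dt ,
\]
where $h_0$ is a Cauchy integral over $|t|=K$. Expanding $1/(t-Z)$ gives an asymptotic series $X^+_{\rm in}\sim\sum_{j\ge1}a_jZ^{-j}$ in $|\arg Z|\le\pi/4$, with
\[
|a_{2j}|=\frac1\pi\Big|\int_K^\infty\delta X_{\rm in}(-iy)\,y^{2j-1}dy\Big|+O(K^{2j}).
\]
The integrand is purely imaginary, and if $\Theta_\infty>0$ it has no zeros at large $y$. So (\ref{stokes}) implies
\begin{equation}
\pi|a_{2j}|/\Gamma(2j+\gamma)\to\Theta_\infty . \label{late}
\end{equation}

The series may be differentiated in a smaller sector, and hence solves (\ref{inner}) formally. Eliminating $Y$ gives
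\[
(1-\lambda)X=\Big(\partial_Z-\frac{\nu-1}Z\Big)\Big(\partial_Z-\frac{\nu-\lambda\nu}Z\Big)W .
\]
The operator lowers powers of $Z$ by two, so the formal solution is unique. It is $X=-\sum c_j(-Z^{-2})^j$, with $c_j$ given by (\ref{rec}). Thus $|a_{2j}|=|c_j|$.

The function $(1-\lambda s)^{1-1/\lambda}=1+(1-\lambda)s+\cdots$ has positive Taylor coefficients. By induction, $c_j>0$ and $W_j\ge(1-\lambda)c_j$. Equation (\ref{late}) now shows that the limit $\Theta$ exists and equals $\Theta_\infty$. Moreover,
\[
c_j\ge\frac1{1-\lambda}\prod_{i=0}^{j-1}(2i+\nu-\lambda\nu)(2i+\nu)
=\frac{4^j\,\Gamma(j+\frac\nu2)\,\Gamma(j+\frac{\nu-\lambda\nu}2)}{(1-\lambda)\,\Gamma(\frac\nu2)\,\Gamma(\frac{\nu-\lambda\nu}2)} .
\]
Since $(2-\lambda)\nu=2\gamma+1$, the duplication formula shows that the numerator is asymptotic to $2^{1-\gamma}\sqrt\pi\,\Gamma(2j+\gamma)$. This proves (\ref{Theta}).

\section{Future oscillations around the phantom divide}

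We now follow $\bm v^-$ along the real half-line $z\ge0$. From (\ref{z}),
\[
e^{-3z/\omega}=4m\exp\int_{-1/4}^m\Big[\frac{M(1+t)}{\sqrt{1+4t}}-1\Big]\frac{dt}t .
\]
In the exponential case the integral over $(-1/4,0)$ is $\ln\beta+O(1)$. The integral over $(0,m)$ is nonnegative, and it is $O(\beta m)$ for bounded $\beta m$. In the algebraic cases the formula depends only on $k$. In all cases, therefore, $m/\ell_1$ is comparable to $e^{-3z/\omega}$ for $z\ge0$, and $N(z)/N(0)$ is comparable to $e^{-3z/2\omega}$.

A bounded periodic holomorphic function in $\re z>\omega$ is holomorphic in $e^{-3z/\omega}$, including at the origin. Let $\hat A^+$ be $\hat A$ evaluated on $\bm v^+$ alone. Since $\hat A^+-J=O(1/\omega)$, we have $\partial_z\hat A^+=O(\omega^{-2}e^{-3z/\omega})$ for $z\ge0$. As long as $\Delta$ is small, (\ref{sys}) and (\ref{trace}) give
\[
\partial_z\hat A=O(\omega^{-2}e^{-3z/\omega}+|\Delta|),\qquad
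{\rm tr}\,A=2\partial_z\ln N+\tfrac12\partial_z\ln(S^+/S_0)+O(|\Delta|).
\]
Consider an interval $[0,z_1]$ on which $|\xi|\le2|\xi(0)|N/N(0)$. There $\int|\Delta|dz\le C\omega|\xi(0)|=O(\omega^Ce^{-\Sigma})$. Integration of (\ref{diag}) yields
\begin{equation}
|\xi(z)|=(\Theta+o(1))\,e^{-\Sigma}N(z)/N_*,\qquad\partial_z\arg\xi=-1+o(1). \label{real}
\end{equation}
This improves the assumed factor $2$ to $1+o(1)$, so (\ref{real}) holds uniformly for all $z\ge0$. The matter-era solution is thus global, with $F=1+o(1)$ and $F'>0$. It has the same limit as $\bm v^+$. That limit is a constant solution of (\ref{sys}) at $m=0$, namely a de Sitter point $R=S=R_1=1+o(\ell_1)$.

\emph{The monotonic term.} The solution $\bm v^+$ is a power series in $m$. Inserting it in (\ref{sys}) gives
\[
R^+=R_1+\frac m{F_1-R_1F_1'}+\cdots,\qquad S^+=R_1+\frac{4m}{F_1-R_1F_1'}+\cdots,
\]
where $F_1=F(R_1)$ and $F_1'=F'(R_1)$. This is the decaying mode of~\cite{MSY}. The coefficient of $m$ is $(F_1-R_1F_1')^{-1}-1$ in $Q_1$, and $(F_1-R_1F_1')^{-1}-F_1^{-1}$ in $Q_2$ and $Q_3$. We have $F_1'\sim4/\omega^2$ and $1-F_1\sim\ell_1F_1'/(1-\lambda)$, so these coefficients are $(4B/\omega^2)(1+o(1))$.

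To bound the remainder, note that $Q_1=-\partial_x(S-S_0)/12$. On $\bm v^+$, both $S-S_0$ and $F-1$ are $O(\ell_1/\omega^2)$. By Cauchy's estimate, so is each $Q_i$, for $z\ge0$ and for $\re z>2\omega$. The Taylor remainder is therefore $O(m^2/\ell_1\omega^2)$.

\emph{The oscillating term.} By (\ref{var}), $\delta S=O(\ell|\Delta|/\omega)$ and $\delta F=O(\ell|\Delta|/\omega^2)$. Then (\ref{sys}) gives $\partial_x\delta F=O(\ell|\Delta|/\omega)$. In contrast, $\delta R=\ell\,[\delta V+o(|\Delta|)]$. For all three equations of state we obtain
\[
\delta Q_i=\tfrac23\,\ell\,|\xi|\,[\cos\vartheta+o(1)],\qquad\vartheta=\pi-\arg\xi .
\]
Both $\kappa^2\rho_{\rm DE}$ and $\kappa^2\tilde\rho_{\rm DE}$ equal $1/4+o(1)$. Also $\ell N=m^{1/2}(\omega/2)^{3/2}[1+o(1)+O(m/\ell_1)]$. With (\ref{real}), this proves (\ref{main}) and (\ref{amp}).

The ratio of the two amplitudes in (\ref{main}) is $e^{3(x-x_*)/2}$. If $c$ is small, $1+w$ is thus positive from $m=c\ell_1$ until $x_*-o(1)$. After $x_*+o(1)$ it alternates in sign at the points $\vartheta\in\pi\mathbb Z$, whose spacing in $x$ is asymptotic to $\pi/\omega$. Theorem 1 is proved, except for the value of $\Sigma$ in the Hu--Sawicki model, which is checked below.

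\subsection{Power-law gravity}

As $\alpha\to0$ we have $\gamma\to1/4$ and $\sigma\to\pi/9+\sqrt3/6$. We now prove Theorem 2 for general $\alpha$.

\emph{Convergence.} Since $RF-f=(1-\alpha)R^\alpha/2>0$, we have $\partial_xF>-F$. Thus $F$ is bounded below in the future, and $R$ stays away from zero. By $\partial_xS=4(R-S)$, so does $S$. Define
\[
L=\frac{P+2m}{\sqrt S}+\int_1^S\frac{2f(s)-sF(s)}{4s^{3/2}}\,ds,\qquad P=f(S)-f(R)-F(R)(S-R)\ge0 .
\]
We have $\partial_xP=[F(S)-F(R)]\partial_xS+(R-S)\partial_xF$, and (\ref{sys}) gives $\partial_xF=F(R)+[4m+2P-2f(S)]/S$. Therefore
\[
\partial_xL=-\frac{3(R-S)[F(R)-F(S)]+6m}{\sqrt S}\le0 .
\]
The integral in $L$ grows like $\sqrt S/2$, and $P\to\infty$ as $R\to\infty$ at bounded $S$. Each future orbit thus lies in a compact set. By LaSalle's principle, it approaches an invariant set on which $\partial_xL=0$. There $m=0$ and $R=S$ is a constant with $2f=RF$. The only root is $R_1^{1-\alpha}=1-\alpha/2$.

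\emph{The exceptional solution.} At $R_1$ we have $R_1F_1'/F_1=\alpha/2$. The linearization in $(F,S)$ has eigenvalues $-3/2\pm i\omega_1$, where $\omega_1^2=8/\alpha-25/4>0$. We use the Briot--Bouquet theorem~\cite{IKSY}: an analytic system $m\,dy/dm=\Phi(y,m)$ with $\Phi(0,0)=0$ has a unique analytic solution with $y(0)=0$, provided $\partial_y\Phi(0,0)$ has no positive integer eigenvalue. This solution depends analytically on parameters. Here the eigenvalues are $1/2\mp i\omega_1/3$. So there is one solution analytic in $m$, and on it $Q_i=O(m)$.

The difference between any other solution and this one obeys a linear system whose coefficients converge exponentially. After multiplication by $e^{3x/2}$, that system is conjugate to a rotation with an integrable perturbation. Hence $\delta Q_i=e^{-3x/2}[A_0\cos(\omega_1x+\phi)+o(1)]$ as $x\to\infty$, with $A_0\ne0$. This dominates $O(m)$ and gives infinitely many crossings.

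\emph{Dependence on $\alpha$.} Fix $\alpha_0\in(0,1)$. Equations (\ref{VY}) hold for any time variable if we put $b=dx/dz$ and $\chi=b\Omega$. We take
\[
z=-\frac{\omega\,m^{(1-\alpha)/2}}{3(1-\alpha)},\qquad b=-\frac2{3(1-\alpha)z},\qquad\chi=\frac{(1+1/m)^k}{\sqrt{1+1/(4m)}} .
\]
For complex $\alpha$ near $\alpha_0$ and $z\in-K-\mathcal C$ with $K$ large, the system is holomorphic in $(z,\alpha)$. It has the form $\partial_z\bm v=\chi(-Y,X)+O(1/z)$, with $\chi\to1$ uniformly. The iteration in Lemma 2 converges uniformly, so its limit is holomorphic in $\alpha$. For real $\alpha$ we have $\lambda<1$, and Sec.~\ref{uniq} identifies this limit as the unique matter-era solution.

By global existence, its value at any fixed $m>0$ is real analytic in $\alpha$. The set of $\alpha$ for which it equals the exceptional solution is thus locally the zero set of an analytic map. This set is either all of $(0,1)$ or has no accumulation point in $(0,1)$. Theorem 1 excludes all small $\alpha$ from it, and Theorem 2 follows.

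\subsection{Exponential gravity}

The identity $\int_0^{\pi/2}e^{-s^2\sec^2\theta}d\theta=(\pi/2)\,{\rm erfc}\,s$ evaluates (\ref{sigma}). We obtain
\begin{equation}
\mathcal A=\frac{4\Theta}{3\beta}\Big(\frac\omega{3\sqrt3\,\beta}\Big)^{3/2}\exp\Big[-\frac{\pi\omega}3\,{\rm erf}\frac{\sqrt\beta}2\Big],\qquad\omega=\frac{\sqrt2\,e^\beta}\beta,
\end{equation}
with $\Theta\ge\pi^{3/2}/\sqrt2$. Exponential gravity therefore oscillates for every large $\beta$, with a doubly exponentially small amplitude. The non-oscillating example in~\cite{LKM} has $R_s<0$, and hence $F'<0$. Its behavior does not extend to these stable models.

\subsection{Hu--Sawicki and Starobinsky models}

For $n=1$ we have $R_c^p=O(\omega^{-2})$. On the segment in (\ref{Sigma}), Eq.~(\ref{R0}) gives $|\eta|\le C\omega^{-2}(\omega/d)^{p/(k+1)}$. The exponent $p/(k+1)$ is less than $2$, so $\int|\eta|\,ds\to0$. Thus $\Sigma=\sigma\omega+o(1)$, which completes the proof of Theorem 1.

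For the commonly used exponents, (\ref{sigma}) is elementary:
\begin{center}
\begin{tabular}{c|c|c|c}
$np$ & $1$ & $2$ & $4$\\ \hline
$\sigma$ & $11\pi/48$ & $\pi/9+\sqrt3/4$ & $\pi/9+3\sqrt3/10$\\
$\gamma$ & $1/2$ & $2/3$ & $7/8$
\end{tabular}
\end{center}
The Starobinsky model with $n=2$ and $\mu=10$ has $\omega^2=64000$, so that $\sigma\omega\simeq220$. This is the case in which the oscillation could not be separated from numerical noise in~\cite{MSY}.

\section{Discussions}

The criterion of~\cite{MSY} says when the final de Sitter state can oscillate. We have shown that, near $\Lambda$CDM, the transition from the matter era does excite the oscillation in the power-law, exponential, Hu--Sawicki and Starobinsky models. Its amplitude (\ref{amp}) is smaller than every power of $1/\omega$, so it is missed at every order of an expansion about $\Lambda$CDM. It nevertheless dominates in the end, because it decays as $a^{-3/2}$ while the monotonic term decays as $a^{-3}$.

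The choice of equation of state has little effect. The leading amplitude and phase are common to $w_{\rm DE}$, $\tilde w_{\rm DE}$ and $w_{\rm eff}$. The onset for $w_{\rm DE}$ is later than for the other two by $-\frac23\ln(1-\lambda)+o(1)$ e-folds. The matter-era solution also never meets the real singularity $F'=0$ discussed in~\cite{LKM}. The singularity that controls its future lies at the complex time $z_*$.

These results have limits. We have kept dust only, as in the analysis of~\cite{MSY}, and radiation would modify the phase integral (\ref{z}). Theorem 1 is asymptotic and supplies no numerical threshold for $\omega$. Theorem 2 does not decide whether the discrete set of exceptional exponents is empty.

\end{document}
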